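\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\T}{\mathcal T}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cond}[1]{\textup{\textbf{(#1)}}}

\begin{document}

\title{Rigidity and non-uniqueness of circle patterns\\ with obtuse exterior intersection angles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Zhou extended the existence part of Thurston's Circle Pattern Theorem to obtuse angles, and obtained uniqueness under an additional non-linear condition. We prove uniqueness whenever the four angles around each pair of adjacent triangles add up to at most $2\pi$. The constant is optimal. In every genus $g>1$ there are angle functions which satisfy Zhou's existence conditions, exceed $\pi/2$ by an arbitrarily small amount, and are realized by exponentially many patterns.
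\end{abstract}

\section{Introduction}

Let $S$ be a closed oriented surface of genus $g>1$, and let $\T$ be a simplicial triangulation of $S$ with vertex set $V$ and edge set $E$. A \emph{$\T$-type circle pattern} consists of a hyperbolic metric on $S$ and one circle for each vertex, such that the centers span a geodesic triangulation isotopic to $\T$. It \emph{realizes} $\Theta:E\to[0,\pi)$ if the two circles at the ends of each edge $e$ meet with exterior intersection angle $\Theta(e)$. The lengths of the edges are then
\[
\cosh l_{vj}=\cosh r_v\cosh r_j+\cos\Theta([v,j])\sinh r_v\sinh r_j .
\]
So the radii determine the pattern up to isometry, and we identify patterns having the same radius at every vertex.

For $\Theta\le\pi/2$, existence and uniqueness are settled by Thurston's Circle Pattern Theorem \cite[Chap.~13]{Thurston}. To state its extension to obtuse angles, call a closed edge path \emph{pseudo-Jordan} if it runs once around the boundary of a component $U$ of its complement which is an open disk. An edge with $U$ on both sides is counted twice, as it is in the proof of \cite[Lemma 3.1]{Zhou}. The path is \emph{non-vacant} if $U$ contains a vertex. Consider the following conditions.
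\begin{itemize}
\item[\cond{C1}] The angles $\Theta_1,\Theta_2,\Theta_3$ on the sides of any triangle have sum at most $\pi$, or satisfy $\Theta_i+\Theta_j<\pi+\Theta_k$ whenever $\{i,j,k\}=\{1,2,3\}$.
\item[\cond{C2}] $\sum_{i=1}^s\Theta(e_i)<(s-2)\pi$ for every non-vacant pseudo-Jordan curve $e_1,\dots,e_s$.
\item[\cond{R1}] In every triangle, $\cos\Theta_i+\cos\Theta_j\cos\Theta_k\ge0$ whenever $\{i,j,k\}=\{1,2,3\}$.
\end{itemize}

\begin{theorem}[Zhou {\cite[Theorems 1.2, 1.5, 1.8]{Zhou}}]\label{T-Zhou}
Every $\Theta$ satisfying \cond{C1} and \cond{C2} is realized by a $\T$-type circle pattern. The pattern is unique if \cond{R1} holds. For almost every $\Theta$ satisfying \cond{C1} and \cond{C2}, the number of patterns is finite.
\end{theorem}

Zhou asked what becomes of rigidity without \cond{R1}. That condition makes each angle of a triangle of centers monotone in the radii, and for this purpose it cannot be weakened \cite[Remark 4.2]{Zhou}. It is also the hypothesis of the later rigidity theorems of Xu \cite{Xu}, Ge--Hua--Zhou \cite{GHZ} and Ge--Jia--Yu--Zhou \cite{GJYZ}. Under \cond{R1}, Ge--Hua--Zhou proved in addition that \cond{C2} is necessary. On the sphere, Zhou \cite{Zhou-conf,Zhou-And} treated patterns with a prescribed contact graph under conditions of another kind. There uniqueness, where it is known, is deduced from the rigidity of convex polyhedra \cite{RH}.

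We replace \cond{R1} by a linear condition.
\begin{itemize}
\item[\cond{Q}] If $e_1,e_2,e_3,e_4$ bound the union of two adjacent triangles, then $\sum_{i=1}^4\Theta(e_i)\le2\pi$.
\end{itemize}

\begin{theorem}\label{T-main}
Every $\Theta:E\to[0,\pi)$ satisfying \cond{C1}, \cond{C2} and \cond{Q} is realized by exactly one $\T$-type circle pattern.
\end{theorem}

A convenient special case involves only one triangle at a time.
\begin{itemize}
\item[\cond{P}] $\Theta(e)+\Theta(e')\le\pi$ for any two sides $e,e'$ of a triangle.
\end{itemize}

\begin{remark}
Adding two of the inequalities in \cond{R1} gives $(\cos\Theta_i+\cos\Theta_j)(1+\cos\Theta_k)\ge0$. Hence \cond{R1} implies \cond{P}, and clearly \cond{P} implies \cond{C1} and \cond{Q}. Neither step can be reversed. The triple $(2\pi/3,\pi/3,\pi/3)$ satisfies \cond{P} but not \cond{R1}. Conditions \cond{C1} and \cond{Q} allow a triangle with all three angles close to $\pi$, provided the neighbouring angles are small. Condition \cond{Q} has occurred before, alongside stronger hypotheses, in \cite[Lemma 2.1]{Zhou-conf} and in condition $(Z_2)$ of \cite{GJYZ}.
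\end{remark}

We also obtain the converse.

\begin{theorem}\label{T-iff}
Suppose that $\Theta$ satisfies \cond{P}, or that $\Theta$ satisfies \cond{C1} and \cond{Q} and $\T$ has no vertex of degree three. Then $\Theta$ is realized by a $\T$-type circle pattern if and only if \cond{C2} holds, and the pattern is unique.
\end{theorem}

One would like to remove \cond{Q} from Theorem \ref{T-main} altogether. This is impossible, even for almost every $\Theta$, and the constant $2\pi$ cannot be increased.

\begin{theorem}\label{T-many}
For each $g>1$ there is a constant $C_g$ with the following property. For all $\varepsilon>0$ and $N\ge1$ there are a triangulation $\T$ of $S$ with at most $C_gN$ vertices and a function $\Theta:E\to[0,\pi/2+\varepsilon]$ such that:
\begin{itemize}
\item[$(i)$] every function in some neighbourhood of $\Theta$ in $[0,\pi)^E$ satisfies \cond{C1} and \cond{C2}, and is realized by at least $3^N$ distinct $\T$-type circle patterns;
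\item[$(ii)$] each triangle on which $\Theta$ violates \cond{P} has angles within $\varepsilon$ of $\pi/2,\ \pi/2,\ \arccos\frac45$.
\end{itemize}
There is also a function $E\to[0,\pi/2+\varepsilon]$ which satisfies \cond{C1}, violates \cond{C2}, and is realized by a $\T$-type circle pattern.
\end{theorem}

\begin{remark}
Thus \cond{P} is maximal among convex conditions on single triangles that guarantee uniqueness. Indeed, the triple in $(ii)$ is an interior point of a facet of the polytope \cond{P}. It is therefore an interior point of every strictly larger convex set of triples that is invariant under permutations.
\end{remark}

Non-rigid octahedra of circles were found on the sphere, for inversive distance packings, by Ma--Schlenker \cite{MS} and Bowers--Bowers \cite{BB}. Our example also comes from an octahedron, but it has to fit into a hyperbolic surface subject to \cond{C1} and \cond{C2}. We do not decide whether the number of patterns is finite for \emph{every} $\Theta$ satisfying these two conditions.

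Section \ref{S-2} collects formulas for three and four circles. In Section \ref{S-3} we prove a comparison principle for the circles around one vertex, which holds although the individual angles are not monotone. Section \ref{S-4} derives Theorems \ref{T-main} and \ref{T-iff} from it by the classical maximum principle argument (compare \cite{Thurston,He,Zhou-tame}). Theorem \ref{T-many} is proved in Section \ref{S-5}.

\section{Preliminaries}\label{S-2}

\subsection{Three-circle configurations}

Let $vjk$ be a triangle satisfying \cond{C1}. Write $\Theta_j,\Theta_k,\Theta_{jk}$ for the angles on $[v,j],[v,k],[j,k]$. Their cosines are $c_j,c_k,c_{jk}$ and their sines are $s_j,s_k,s_{jk}$. Put
\[
\lambda_{jk}=c_{jk}+c_jc_k,\qquad \lambda_{vj}=c_j+c_kc_{jk},\qquad \lambda_{vk}=c_k+c_jc_{jk},
\]
\[
G=s_j^2s_k^2-\lambda_{jk}^2=1-c_j^2-c_k^2-c_{jk}^2-2c_jc_kc_{jk}.
\]

Call the triangle \emph{spherical} if $\Theta_j+\Theta_k+\Theta_{jk}>\pi$. By \cond{C1}, the three numbers $\pi-\Theta$ are then the side lengths of a triangle on the unit sphere. This is the \emph{dual triangle}, a face of the Gauss image of Rivin--Hodgson \cite{RH}. If $\alpha_v,\alpha_j,\alpha_k$ are its angles, the cosine law gives $\lambda_{jk}=-s_js_k\cos\alpha_v$. Hence
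\begin{equation}\label{E-dual}
G>0,\qquad \lambda_{jk}=-\sqrt G\cot\alpha_v,\qquad \lambda_{vk}=-\sqrt G\cot\alpha_j .
\end{equation}
If the triangle is not spherical, then $\lambda_{jk}-s_js_k=c_{jk}+\cos(\Theta_j+\Theta_k)\ge0$. By symmetry all three $\lambda$'s are then non-negative, and $G\le0$.

For variables $\eta_j,\eta_k\ge0$ set
\[
a_j=c_j+\eta_j,\qquad b_j=\sqrt{a_j^2+s_j^2}>0,\qquad t_j=a_j/b_j\ge c_j,
\]
and likewise for $k$. Define $\vartheta_{jk}=\vartheta_{jk}(\eta_j,\eta_k)$ and $X_j^k$ by
\begin{equation}\label{E-angle}
\cos\vartheta_{jk}=\frac{a_ja_k-\lambda_{jk}}{b_jb_k},\qquad
X_j^k=s_j^2a_k+\lambda_{jk}a_j=\lambda_{vk}+\lambda_{jk}\eta_j+s_j^2\eta_k .
\end{equation}

\begin{lemma}\label{L-angle}
\begin{itemize}
\item[$(i)$] $\vartheta_{jk}$ is a continuous function on $[0,\infty)^2$ with $\vartheta_{jk}(0,0)=\pi-\Theta_{jk}$. It lies in $(0,\pi)$ unless $\eta_j=\eta_k=\Theta_{jk}=0$.
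\item[$(ii)$] For Euclidean circles of radii $R_v,R_j,R_k$, the angle at $v$ of the triangle of centers is $\vartheta_{jk}(R_v/R_j,R_v/R_k)$.
\item[$(iii)$] For hyperbolic circles of radii $r_v,r_j,r_k$, this angle is $\vartheta_{jk}(\eta_j,\eta_k)$. Here, with $\tau=\tanh(r/2)$,
\begin{equation}\label{E-eta}
\eta_j=c_j(\cosh r_v-1)+\sinh r_v\coth r_j
=\frac{\tau_v}{\tau_j}\Big(1+\frac{\tau_v^2+\tau_j^2+2c_j\tau_v\tau_j}{1-\tau_v^2}\Big),
\end{equation}
and $\eta_k$ is defined in the same way.
\item[$(iv)$] Where $\vartheta_{jk}<\pi$, we have $\partial\vartheta_{jk}/\partial\eta_j=-x_j^k/b_j$, where
\[
x_j^k=\frac{t_k-t_j\cos\vartheta_{jk}}{\sin\vartheta_{jk}}=\frac{X_j^k}{b_j^2b_k\sin\vartheta_{jk}} .
\]
\end{itemize}
\end{lemma}

\begin{proof}
Let $D=b_j^2b_k^2-(a_ja_k-\lambda_{jk})^2$. Expanding gives
\begin{align}
D&=s_{jk}^2+2\lambda_{vj}\eta_j+2\lambda_{vk}\eta_k+s_k^2\eta_j^2+2\lambda_{jk}\eta_j\eta_k+s_j^2\eta_k^2,\label{E-D1}\\
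s_j^2D&=(X_j^k)^2+b_j^2G.\label{E-D2}
\end{align}
For a spherical triangle, \eqref{E-D2} shows that $D>0$. Otherwise all terms of \eqref{E-D1} are non-negative, so $D>0$ if $\Theta_{jk}>0$. If $\Theta_{jk}=0$, then $\lambda_{vj}=\lambda_{vk}=c_j+c_k$, and this vanishes only when $s_j=s_k>0$. So $D>0$ unless $\eta_j=\eta_k=0$. This proves $(i)$.

Parts $(ii)$ and $(iii)$ are the cosine law. In $(ii)$ one has $l_{vj}=b_jR_j$. In $(iii)$ one has
\[
\sinh l_{vj}=b_j\sinh r_j,\qquad
\cosh l_{vj}\cosh l_{vk}-\cosh l_{jk}=(a_ja_k-\lambda_{jk})\sinh r_j\sinh r_k .
\]
Part $(iv)$ follows by differentiating \eqref{E-angle}.
\end{proof}

\subsection{Four-circle configurations}

Now let $vjk$ and $vjk'$ be adjacent triangles satisfying \cond{C1}. Primes refer to the second triangle. We view the common edge from $v$, call it the \emph{spoke} $j$, and put
\[
\ell_j=x_j^k+x_j^{k'} .
\]
If one of the two angles $\vartheta$ equals $\pi$, we set $\ell_j=+\infty$.

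\begin{lemma}\label{L-sign}
If one of the two triangles is not spherical, then $\ell_j\ge0$, with strict inequality when $\Theta_j>0$. If both are spherical, then $\ell_j$ has the same sign as the affine function
\begin{equation}\label{E-Lambda}
\begin{aligned}
\Lambda_j&=\frac{X_j^k}{\sqrt G}+\frac{X_j^{k'}}{\sqrt{G'}}\\
&=-(\cot\alpha_j+\cot\alpha_j')-(\cot\alpha_v+\cot\alpha_v')\,\eta_j+s_j^2\Big(\frac{\eta_k}{\sqrt G}+\frac{\eta_{k'}}{\sqrt{G'}}\Big).
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
If $\Theta_j=0$, neither triangle is spherical, and $X_j^k,X_j^{k'}\ge0$. If $\Theta_j>0$, then by \eqref{E-D2}
\[
x_j^k=\frac{s_j}{b_j}\cdot\frac{X_j^k}{\sqrt{(X_j^k)^2+b_j^2G}} .
\]
For a non-spherical triangle this is at least $s_j/b_j$. For a spherical one it is smaller than $s_j/b_j$ in absolute value, and it is an odd increasing function of $X_j^k/\sqrt G$. That function is the same for both triangles. The second line of \eqref{E-Lambda} comes from \eqref{E-dual}.
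\end{proof}

Condition \cond{Q} says that the quadrilateral formed by two adjacent dual triangles has perimeter at least $2\pi$. We use it through the next lemma, in which $|\cdot|$ denotes spherical length.

\begin{lemma}\label{L-quad}
Let $vjk$ and $vjk'$ be triangles on the unit sphere lying on opposite sides of $vj$, with
\[
|vk|+|kj|+|jk'|+|k'v|\ge2\pi .
\]
If their angles at $j$ add up to less than $\pi$, then their angles at $v$ add up to more than $\pi$, and $|jk|+|jk'|>\pi$.
\end{lemma}

\begin{proof}
The point $v$ is interior to the convex lune with vertices $\pm j$ whose sides pass through $k$ and $k'$. The segment $kk'$ cuts the lune into two triangles $pkk'$, where $p=\pm j$. If $v$ lies in the closed triangle $pkk'$, then $|vk|+|vk'|<|pk|+|pk'|$. (Prolong $kv$ to the side $pk'$ and use the triangle inequality twice.)

For $p=-j$ the right side equals $2\pi-|jk|-|jk'|$, which contradicts the hypothesis. So $v$ is interior to the triangle $jkk'$. This gives the first claim, and also $2\pi<2(|jk|+|jk'|)$.
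\end{proof}

Call the spoke $j$ \emph{reflex} if both triangles are spherical and $\alpha_j+\alpha_j'<\pi$. Under \cond{Q}, Lemma \ref{L-quad} then gives $\alpha_v+\alpha_v'>\pi$. The notion depends only on $\Theta$.

\begin{lemma}\label{L-spoke}
Assume that the two triangles satisfy \cond{C1} and \cond{Q}.
\begin{itemize}
\item[$(i)$] If $j$ is reflex, then $\Lambda_j$ is increasing in each of its three variables, and $\ell_j<0$ implies $\vartheta_{jk}+\vartheta_{jk'}>\pi$.
\item[$(ii)$] If $j$ is not reflex, then $\ell_j\ge0$ whenever $\eta_j=0$. Moreover, replacing $\eta_j$ by $0$ does not decrease $\vartheta_{jk}+\vartheta_{jk'}$.
\end{itemize}
\end{lemma}

\begin{proof}
If one triangle is not spherical, the statement follows from Lemmas \ref{L-angle}$(iv)$ and \ref{L-sign}. So let both be spherical, and place the dual triangles side by side on the sphere.

For $m\in\{j,k,k'\}$, let $\tilde m$ be the point at distance $\arccos(-t_m)$ from $v$ on the ray from $v$ through $m$. As $\eta_m$ increases from $0$ to $\infty$, the point $\tilde m$ moves from $m$ towards the antipode of $v$. The spherical cosine law and \eqref{E-angle} give
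\[
\vartheta_{jk}=|\tilde j\tilde k|,\qquad \vartheta_{jk'}=|\tilde j\tilde k'| .
\]
By the first variation of length and Lemma \ref{L-angle}$(iv)$, the angles at $\tilde j$ of the triangles $v\tilde j\tilde k$ and $v\tilde j\tilde k'$ have sum less than $\pi$ if $\ell_j<0$, and equal to $\pi$ if $\ell_j=0$. By the triangle inequality and \cond{Q},
\begin{equation}\label{E-tilde}
|v\tilde k|+|\tilde kj|+|j\tilde k'|+|\tilde k'v|\ \ge\ |vk|+|kj|+|jk'|+|k'v|\ \ge\ 2\pi .
\end{equation}

$(i)$ Since $\alpha_v+\alpha_v'>\pi$, the coefficient of $\eta_j$ in \eqref{E-Lambda} is positive. Suppose $\ell_j<0$, and decrease $\eta_j$ to $0$. Then $\ell_j$ stays negative, so $\vartheta_{jk}+\vartheta_{jk'}$ decreases. Its final value is $|j\tilde k|+|j\tilde k'|$, which exceeds $\pi$ by \eqref{E-tilde} and Lemma \ref{L-quad}.

$(ii)$ The constant term of \eqref{E-Lambda} is non-negative, which proves the first claim. If $\Lambda_j\ge0$ at the given value of $\eta_j$, then $\Lambda_j\ge0$ for all smaller values, and the second claim follows. Otherwise $\Lambda_j<0$ for all larger values of $\eta_j$. Then $\vartheta_{jk}+\vartheta_{jk'}$ is at most its limit as $\eta_j\to\infty$. By \eqref{E-tilde} this limit is
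\[
2\pi-|v\tilde k|-|v\tilde k'|\ \le\ |j\tilde k|+|j\tilde k'|,
\]
and the right side is the value at $\eta_j=0$.
\end{proof}

\section{A comparison principle}\label{S-3}

Fix a vertex $v$ of degree $d$, with neighbours indexed by $\mathbb Z/d$ in cyclic order. For $\eta\in[0,\infty)^d$ define the cone angle
\[
\Omega(\eta)=\sum\nolimits_j\vartheta_{j,j+1}(\eta_j,\eta_{j+1}).
\]
It is continuous, $\Omega(0)=\sum_j(\pi-\Theta_{j,j+1})$, and
\begin{equation}\label{E-dOmega}
\frac{\partial\Omega}{\partial\eta_j}=-\frac{\ell_j}{b_j}\qquad\text{whenever }\eta_j>0 .
\end{equation}
Call $\eta$ \emph{closed} if $\Omega(\eta)=2\pi$. Inequalities between vectors are meant coordinatewise. Throughout this section we assume \cond{C1}, \cond{Q} and the following condition at $v$.
\begin{itemize}
\item[\cond{V}] $d\ge4$, or $\Omega(0)>2\pi$, or the triangles at $v$ satisfy \cond{P}.
\end{itemize}

\subsection{The polygon of a closed vector}

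Let $\eta$ be closed, with all $\vartheta_{j,j+1}<\pi$. Put $\theta_0=0$, $\theta_{j+1}=\theta_j+\vartheta_{j,j+1}$ and $\nu_j=(\cos\theta_j,\sin\theta_j)$. Let $\nu_j^\perp$ be $\nu_j$ rotated by $\pi/2$. The lines $z\cdot\nu_j=t_j$ and $z\cdot\nu_{j+1}=t_{j+1}$ meet at the point
\[
t_j\nu_j+x_j^{j+1}\nu_j^\perp=t_{j+1}\nu_{j+1}-x_{j+1}^j\nu_{j+1}^\perp .
\]
Hence these lines form a closed polygon with side vectors $\ell_j\nu_j^\perp$. This gives the first of the following identities, and the definition of $x_j^k$ gives the second:
\begin{equation}\label{E-close}
\sum\nolimits_j\ell_j\sin\theta_j=0,\qquad
\sum\nolimits_j\ell_j=\sum\nolimits_j(t_j+t_{j+1})\tan\frac{\vartheta_{j,j+1}}2 .
\end{equation}

\begin{remark}
The lines are the radical axes of the unit circle with neighbouring circles of Euclidean radii $1/\eta_j$. Thus $\ell_j$ is a signed dual edge length in the sense of Glickenstein \cite{Glickenstein}, and $\ell_j\ge0$ is the weighted Delaunay condition.
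\end{remark}

Let
\[
\mathcal G=\{\eta\in[0,\infty)^d:\ \ell_j(\eta)\ge0\text{ for every non-reflex spoke }j\}.
\]
By Lemma \ref{L-sign} this set is defined by affine inequalities, so it is convex.

\begin{lemma}\label{L-polygon}
If $\eta\in\mathcal G$ is closed, then $\ell_j\ge0$ for all $j$. If in addition all $\eta_j>0$, then some $\ell_j>0$.
\end{lemma}

\begin{proof}
Call a spoke negative if $\ell_j<0$, and suppose there is one. A negative spoke is reflex. By Lemma \ref{L-spoke}$(i)$, the two angles $\vartheta$ next to it have sum greater than $\pi$. Each of them is less than $\pi$, since their triangles are spherical. As $\Omega=2\pi$, all the angles are less than $\pi$, and any two negative spokes are consecutive.

Suppose not every spoke is negative. Then we can choose the numbering so that $\ell_1<0$ and $\ell_j\ge0$ for $2\le j\le d-1$. We have
\[
0=\theta_0<\theta_1<\pi<\theta_2<\dots<\theta_{d-1}<2\pi ,
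\]
so $\sum_j\ell_j\sin\theta_j<0$. This contradicts \eqref{E-close}.

Hence every spoke is negative, and $d=3$. By Lemma \ref{L-spoke}$(i)$ the spokes stay negative on the segment from $\eta$ to $0$, so $\Omega(0)\le2\pi$ by \eqref{E-dOmega}. Moreover \cond{P} fails, because it would give $t_j+t_{j+1}\ge c_j+c_{j+1}\ge0$ and thus $\sum_j\ell_j\ge0$. This contradicts \cond{V} and proves the first assertion.

Now suppose that all $\eta_j>0$ and all $\ell_j=0$. If the triangle with spokes $j,j+1$ were not spherical, Lemma \ref{L-sign} would give $\Theta_j=\Theta_{j+1}=0$. But then $x_j^{j+1}>0$ and $x_j^{j-1}\ge0$. So all the triangles are spherical. In particular $t_j>c_j$, and \eqref{E-close} again shows that \cond{P} fails.

Use the points $\tilde j$ from the proof of Lemma \ref{L-spoke}, and lay out the $d$ triangles with vertices $v,\tilde j,\widetilde{j+1}$ one after another around $v$ on the unit sphere. The angle sum at each $\tilde j$ is $\pi$. So the sides opposite to $v$ follow one great circle, for a total length $\Omega(\eta)=2\pi$, and the triangles tile a hemisphere. Each $j$ lies strictly between $v$ and $\tilde j$. The dual triangles therefore form a simple polygon in the open hemisphere.

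By central projection, this polygon has at least three interior angles less than $\pi$. The corresponding spokes are reflex, so each has $\alpha_v+\alpha_v'>\pi$. The angles at $v$ add up to $2\pi$, so any two of these spokes are consecutive, and $d=3$. The polygon is then a spherical triangle, and its perimeter $\Omega(0)$ is less than $2\pi$. This contradicts \cond{V}.
\end{proof}

\subsection{Enlarging the neighbouring circles}

The next lemma moves an arbitrary vector into $\mathcal G$ while changing the cone angle in either direction.

\begin{lemma}\label{L-pm}
For every $\eta\in[0,\infty)^d$ there are $\eta^-,\eta^+\in\mathcal G$ such that $\eta^\pm\le\eta$ and
\[
\Omega(\eta^-)\le\Omega(\eta)\le\Omega(\eta^+).
\]
\end{lemma}

\begin{proof}
Let $\eta^-$ minimize $\Omega$ on the box $\prod_j[0,\eta_j]$. If $\eta_j^->0$, then $\ell_j(\eta^-)\ge0$ by \eqref{E-dOmega}. If $\eta_j^-=0$ and $j$ is not reflex, the same holds by Lemma \ref{L-spoke}$(ii)$. So $\eta^-\in\mathcal G$.

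To obtain $\eta^+$, replace the coordinates of $\eta$ at the non-reflex spokes by $0$, one at a time. By Lemma \ref{L-spoke}$(ii)$, no step decreases $\Omega$, and the result lies in $\mathcal G$.
\end{proof}

\begin{proposition}\label{P-compare}
Let $\eta\in(0,\infty)^d$ be closed.
\begin{itemize}
\item[$(i)$] $\ell_j(\eta)\ge0$ for every reflex spoke $j$.
\item[$(ii)$] If $\ell_j(\eta)\ge0$ for all $j$, then $\Omega(\eta')>2\pi$ for every $\eta'$ with $0\le\eta_j'<\eta_j$ for all $j$.
\end{itemize}
\end{proposition}

\begin{proof}
$(i)$ The segment from $\eta^-$ to $\eta^+$ lies in $\mathcal G$ and contains a closed vector $\eta^*\le\eta$. If $j$ is reflex and $\ell_j(\eta)<0$, then $\ell_j(\eta^*)<0$ by Lemma \ref{L-spoke}$(i)$. This contradicts Lemma \ref{L-polygon}.

$(ii)$ Suppose $\Omega(\eta')\le2\pi$. By Lemma \ref{L-pm} we may assume that $\eta'\in\mathcal G$. The segment $\eta(u)=(1-u)\eta+u\eta'$ lies in $\mathcal G$, and for $0\le u<1$,
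\[
\frac{d}{du}\Omega(\eta(u))=\sum\nolimits_j(\eta_j-\eta_j')\frac{\ell_j}{b_j}.
\]
At $u=0$ this is positive, by the second assertion of Lemma \ref{L-polygon}. Hence $\eta(u_0)$ is closed for some $u_0\in(0,1]$. By Lemma \ref{L-polygon}, all $\ell_j$ are non-negative at $u_0$. By Lemma \ref{L-sign} they are then non-negative on the whole of $[0,u_0]$. Therefore $\Omega(\eta(u_0))>\Omega(\eta)=2\pi$, a contradiction.
\end{proof}

\section{Rigidity}\label{S-4}

In this section we assume \cond{C1}, \cond{Q}, and \cond{V} at every vertex. These assumptions hold in Theorem \ref{T-iff}. They also hold in Theorem \ref{T-main}, because \cond{C2} applied to the link of a vertex says that $\Omega(0)>2\pi$. Existence under \cond{C2} is given by Theorem \ref{T-Zhou}. It remains to prove that the pattern is unique and that \cond{C2} is necessary.

\subsection{The maximum principle}

A $\T$-type pattern realizing $\Theta$ determines, by \eqref{E-eta}, a closed vector $\eta$ with positive coordinates at each vertex.

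\begin{proposition}\label{P-Delaunay}
For such a pattern, $\ell_j\ge0$ for every spoke at every vertex.
\end{proposition}

\begin{proof}
Suppose $\ell_j<0$ at the vertex $v$. Then both triangles adjacent to $[v,j]$ are spherical. Put $\kappa=\coth r$. From \eqref{E-angle} and \eqref{E-eta} we obtain
\[
X_j^k=\sinh r_v\,(\lambda_{vk}\kappa_v+\lambda_{jk}\kappa_j+s_j^2\kappa_k),
\]
which is essentially formula (16) of \cite{Zhou}. Thus
\[
\frac{\Lambda_j}{\sinh r_v}
=-(\cot\alpha_j+\cot\alpha_j')\kappa_v-(\cot\alpha_v+\cot\alpha_v')\kappa_j
+s_j^2\Big(\frac{\kappa_k}{\sqrt G}+\frac{\kappa_{k'}}{\sqrt{G'}}\Big)<0 .
\]
This expression is symmetric in $v$ and $j$, so the edge is a negative spoke at both of its ends. Since the expression is negative, one of $\alpha_j+\alpha_j'$ and $\alpha_v+\alpha_v'$ is less than $\pi$. So the edge is reflex at one of its ends, which contradicts Proposition \ref{P-compare}$(i)$.
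\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T-main} and of uniqueness in Theorem \ref{T-iff}}]
Let $r\ne r'$ be the radius vectors of two patterns realizing $\Theta$. After exchanging them if necessary, we have $M=\max_w\tau_w/\tau_w'>1$. Let $v$ attain this maximum. Then $\tau_v'=\tau_v/M$, and $\tau_j'\ge\tau_j/M$ for each neighbour $j$.

The first expression in \eqref{E-eta} is decreasing in $r_j$. The second decreases strictly when $\tau_v$ and $\tau_j$ are both divided by $M$. Hence the vectors of the two patterns at $v$ satisfy $\eta_j'<\eta_j$ for all $j$. Propositions \ref{P-Delaunay} and \ref{P-compare}$(ii)$ give $\Omega(\eta')>2\pi$. This is impossible, because $\eta'$ is closed.
\end{proof}

\subsection{Necessity of (C2)}

\begin{proof}[\textbf{End of the proof of Theorem \ref{T-iff}}]
Suppose a pattern realizes $\Theta$. Let a pseudo-Jordan curve bound a disk $U$ containing a non-empty set $A$ of vertices. We must show that the sum of $\pi-\Theta(e)$ along the curve exceeds $2\pi$.

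Cutting along the curve, we regard $U$ as the interior of a triangulated closed disk. By \cond{C1}, the numbers $\pi-\Theta$ satisfy the weak triangle inequalities in each triangle. So deleting a triangle with two boundary sides does not increase the sum, and it does not change $A$. We may therefore assume that each triangle has at most one boundary side. If the boundary edges are $e_1,\dots,e_s$, there are $2|A|+s-2$ triangles, and $2|A|-2$ of them have no boundary side.

At each $v\in A$ define $\eta_j'=\tau_v/\tau_j$ for $j\in A$, and $\eta_j'=0$ for $j\notin A$. By \eqref{E-eta} we have $\eta_j'<\eta_j$ for all $j$. So $\Omega(\eta')>2\pi$ by Propositions \ref{P-Delaunay} and \ref{P-compare}$(ii)$.

By Lemma \ref{L-angle}$(ii)$, the terms of these sums are limits of angles of Euclidean triangles, with radius $\tau_v$ at each $v\in A$ and all other radii tending to infinity. Hence each triangle contributes at most $\pi$ in total. The triangle adjacent to $e_i$ contributes at most $\pi-\Theta(e_i)$, since only the vertex opposite to $e_i$ can belong to $A$. Summing over $A$ gives
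\[
2\pi|A|<\pi(2|A|-2)+\sum\nolimits_{i=1}^s\big(\pi-\Theta(e_i)\big),
\]
which is the required inequality.
\end{proof}

\section{Non-uniqueness}\label{S-5}

\subsection{Three octahedra with the same angles}

We use the standard Lorentzian model for disks. On $\mathbb R^4$ consider the form $\ip ww=w_1^2+w_2^2-4w_0w_3$. A unit vector $w$ represents the closed disk
\[
\{w_0+w_1x+w_2y+w_3(x^2+y^2)\ge0\}
\]
of the Riemann sphere. Two disks meet with exterior angle $\Theta$ exactly when $\ip w{w'}=-\cos\Theta$. M\"obius transformations act by isometries of the form. Write $\mathbf e=(0,0,1,0)$.

For $\rho>0$ put
\[
l=\sqrt{1+\tfrac85\rho+\rho^2},\qquad h=l+\tfrac45\rho,\qquad \Gamma=\arccos\tfrac45 .
\]
Let $D_1=\{x\le0\}$ and $D_4=\{x\ge h\}$. Let $D_2$ be the unit disk, and let $D_3$ be the disk of radius $\rho$ centered at $(l,0)$. Their vectors are
\[
m_1=(0,-1,0,0),\quad m_2=(\tfrac12,0,0,-\tfrac12),\quad
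m_3=\tfrac1{2\rho}(\rho^2-l^2,2l,0,-1),\quad m_4=(-h,1,0,0).
\]
For every $\rho$ the angles between consecutive disks are
\begin{equation}\label{E-equator}
\Theta_{12}=\pi/2,\qquad\Theta_{23}=\Theta_{34}=\Gamma,\qquad\Theta_{41}=0 .
\end{equation}

Given small parameters $\delta,\delta'>0$, set
\[
p=\Big(-2-\delta'-\frac1{2h},\ 3,\ 0,\ -\frac1{2h}\Big).
\]
Then $\ip p{m_1}=-3$, $\ip p{m_2}=-2-\delta'$ and $\ip p{m_4}=2$, while
\[
\rho\big(\ip p{m_3}-3+\delta\big)=f(\rho)+\delta\rho-\delta',\qquad
f(\rho)=3(l-1-\rho)+\frac{l-1}{h}.
\]
We have
\[
f(0)=0,\qquad f'(0)=\frac15>0,\qquad\lim_{\rho\to\infty}f(\rho)=-\frac35+\frac59<0 .
\]
Fix $\rho'<\rho''$ with $f(\rho')>0>f(\rho'')$. For small $\delta,\delta'$, the function $f(\rho)+\delta\rho-\delta'$ has signs $-,+,-,+$ at $0,\rho',\rho'',\infty$. It therefore has at least three positive zeros. By Sard's Theorem we can choose $\delta'$ so that the zeros are simple. Fix three of them.

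For each of these three values of $\rho$, and for one small $\sigma>0$, let $D_\pm$ be the disks with vectors
\[
m_\pm=\sigma p\pm\omega\mathbf e,\qquad\omega=\sqrt{1-\sigma^2\ip pp}.
\]
Both $D_+$ and $D_-$ meet $D_j$ at the angle $\Phi_j$ given by
\begin{equation}\label{E-poles}
(\cos\Phi_1,\cos\Phi_2,\cos\Phi_3,\cos\Phi_4)=\sigma\,(3,\ 2+\delta',\ -3+\delta,\ -2).
\end{equation}
We thus have three configurations of six disks, indexed by the vertices of an octahedron with poles $v_\pm$ and equator $v_1v_2v_3v_4$. By \eqref{E-equator} and \eqref{E-poles}, they have the same twelve angles. They are pairwise M\"obius inequivalent as labelled configurations, because $\ip{m_2}{m_4}=-h$ is strictly monotone in $\rho$.

As $\sigma\to0$, all $\Phi_j$ tend to $\pi/2$. Comparing cosines gives
\begin{equation}\label{E-pairs}
\Phi_1+\Phi_2<\pi,\qquad\Phi_1+\Phi_3<\pi,\qquad\Phi_1+\Phi_4<\pi,\qquad\Phi_2+\Phi_4<\pi .
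\end{equation}
The faces $v_\pm v_1v_2$ and $v_\pm v_4v_1$ satisfy \cond{P}. The other four faces have angles close to $\pi/2,\pi/2,\Gamma$. So for small $\sigma$ every face satisfies the strict inequalities in \cond{C1}.

The disk $D_+$ has radius $h/\sigma$ and center $(3h,\omega h/\sigma)$. For small $\sigma$, the complement of $D_+\cup D_1\cup D_4$ consists of two parts of the strip $0<x<h$. They are exchanged by the reflection in the line $y=\omega h/\sigma$. Let $I$ be the upper part. For small $\sigma$ it misses $D_2$ and $D_3$. It also misses $D_-$, because $D_-\cap\{y\ge0\}\subset D_+$.

\begin{lemma}\label{L-embed}
Let $K\subset I$ be a closed round disk, and regard its complement as the hyperbolic plane. Then the hyperbolic centers of the six disks span seven triangles, one for each face other than $v_+v_4v_1$, which tile the triangle of centers of $D_+,D_4,D_1$.
\end{lemma}

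\begin{proof}
Let $n$ be the vector of $K$. The disk with hyperbolic radius $r$ and center $P$, a point of the hyperboloid in $n^\perp$, has vector $(P-n\cosh r)/\sinh r$. So the orientation of the centers of three disks $m,m',m''$ is given by the sign of $\det(m,m',m'',n)$. For a face of the octahedron this determinant never vanishes, by Lemma \ref{L-angle}$(i)$ and $(iii)$.

The round disks in $I$ form a connected family. We may thus compute the signs when $K$ has radius $h/4$ and center $(h/2,H)$, with $H\to\infty$. Then $n/|n_0|\to(-1,0,0,0)$ and $n_2\to+\infty$, while $n_3$ is constant. For $j=1,2,3$, both $\det(m_+,m_j,m_{j+1},n)/|n_0|$ and $\det(m_-,m_{j+1},m_j,n)/|n_0|$ tend to
\[
-\frac\omega2,\qquad-\frac{\omega l}{2\rho},\qquad-\frac{\omega}{2\rho},
\]
respectively. Furthermore,
\[
\det(m_\pm,m_1,m_4,n)=-h\Big(\pm\omega n_3+\frac{\sigma n_2}{2h}\Big)\to-\infty .
\]
Hence the seven coherently oriented faces, and their boundary triangle $v_+v_1v_4$, all have the same orientation. Counting preimages by degree, we see that the seven triangles cover a generic point inside the boundary triangle exactly once, and cover no point outside it.
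\end{proof}

\begin{lemma}\label{L-subm}
The map sending six unit vectors to their twelve inner products along the edges of the octahedron is a submersion at each of the three configurations.
\end{lemma}

\begin{proof}
The domain has dimension $18$, so it suffices to show that the kernel of the differential has dimension at most $6$. Split the kernel into odd and even parts under the symmetry which reverses $\mathbf e$ and exchanges the poles.

An odd element has the form $\dot m_j=z_j\mathbf e$, $\dot m_\pm=\pm q+z\mathbf e$, with $q\in\mathbf e^\perp$. It satisfies $\ip q{m_j}+\omega z_j=0$ and $\sigma\ip qp+\omega z=0$. So it is determined by $q$, and the odd part has dimension at most $3$.

An even element has $\dot m_j\in\mathbf e^\perp$ and $\dot m_\pm=\sigma\dot p\pm\dot\omega\mathbf e$, where $\dot\omega$ is determined by $\dot p\in\mathbf e^\perp$. The triples $m_4,m_1,m_2$ and $m_3,m_4,m_1$ are bases of $\mathbf e^\perp$. It follows that the four functions $\ip{m_j}{m_{j+1}}$ have independent differentials on the $8$-dimensional space of quadruples of unit vectors in $\mathbf e^\perp$. Their common kernel is therefore spanned by the infinitesimal isometries of $\mathbf e^\perp$ and by $\partial/\partial\rho$.

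After subtracting an infinitesimal isometry, we have $\dot m_j=\mu\,\partial m_j/\partial\rho$. Since $\ip p{m_j}$ is stationary for $j=4,1,2$, we get $\dot p=\mu\,\partial p/\partial\rho$. Since $\ip p{m_3}$ is stationary and $\rho$ is a simple zero, $\mu=0$. So the even part also has dimension at most $3$.
\end{proof}

\subsection{Inserting the octahedra into a surface}

\begin{proof}[\textbf{Proof of Theorem \ref{T-many}}]
We may assume that $\varepsilon<\pi/12$. Choose $\sigma$ so small that $|\Phi_j-\pi/2|<\varepsilon$ for all $j$.

Subdivide a fixed triangulation of $S$ regularly. This gives a triangulation $\T_0$ with $O(N)$ vertices and with $N$ marked triangles at mutual edge distance at least $3$. Label the vertices of each marked triangle $v_+,v_4,v_1$, and replace the triangle by the other seven faces of the octahedron. Call the result $\T$. Define $\Theta$ by \eqref{E-equator} and \eqref{E-poles} on the edges of the octahedra, and by $0$ on all other edges. An unmarked triangle of $\T_0$ has at most one non-zero angle. So the strict inequalities of \cond{C1} hold in every triangle, and $(ii)$ holds.

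\medskip\noindent\emph{Condition \cond{C2}.} For $s\ge5$ we have $s(\pi/2+\varepsilon)<(s-2)\pi$. A pseudo-Jordan curve with $s\le4$ is a simple cycle of length $3$ or $4$, and it meets at most one octahedron. If it is not contained in an octahedron, it has two edges of angle $0$, and the inequality holds.

Within an octahedron, the only non-vacant $3$-cycle is $v_+v_4v_1$, whose angle sum is $\Phi_1+\Phi_4<\pi$. A $4$-cycle through one of the edges $v_2v_3$, $v_3v_4$, $v_4v_1$ has angle sum at most $\Gamma+3(\pi/2+\varepsilon)<2\pi$. Every other $4$-cycle has the form $v_+v_jv_-v_k$. It is vacant if $\{j,k\}=\{2,3\}$ or $\{3,4\}$, and the remaining cases are covered by \eqref{E-pairs}.

So \cond{C2} holds for $\T$, and hence also for $\T_0$. All these inequalities are strict, so they persist near $\Theta$.

\medskip\noindent\emph{The patterns.} By Theorem \ref{T-Zhou}, a $\T_0$-type pattern realizes the restriction of $\Theta$. Lift a marked triangle and its three disks to the Poincar\'e disk, and choose one of the three configurations.

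A M\"obius transformation carries the two tangent disks to $D_1$ and $D_4$. The two remaining angles determine the coordinates $w_1$ and $w_3$ of the third disk, so this disk becomes a vertical translate of $D_+$. After a vertical translation, and a reflection if necessary, the third disk is $D_+$ and the closed exterior of the Poincar\'e disk lies in $I$.

Pull back $D_-,D_2,D_3$ by this map. By Lemma \ref{L-embed}, they subdivide the marked triangle as $\T$ prescribes, with the required angles. The choice can be made independently in each marked triangle, which gives $3^N$ patterns. They are distinct, because equal radii would give isometric, and hence M\"obius equivalent, octahedra.

\medskip\noindent\emph{Nearby angles.} Let $\Theta'$ be close to $\Theta$. Every triangle of $\T_0$ still has angle sum less than $\pi$, and so satisfies \cond{R1}. By \cite[Remark 4.4]{Zhou}, the $\T_0$-type pattern depends continuously on the angles. By Lemma \ref{L-subm}, each of the three configurations can be perturbed slightly to have the angles $\Theta'$.

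The perturbed vectors $m_+,m_4,m_1$ have the same non-degenerate Gram matrix as the three disks of the marked triangle. So the two triples are matched by a M\"obius or anti-M\"obius transformation close to the previous one. The inclusion of the disks in the hyperbolic plane, the orientations of the triangles and the distinctness of the patterns are all open conditions. This proves $(i)$.

\medskip\noindent\emph{Failure of necessity.} Finally, take $\delta'<0$ close to $0$. The function $f(\rho)+\delta\rho-\delta'$ is positive at $0$ and negative at $\rho''$, so it still has a positive zero. The restriction of $\Theta$ to $\T_0$ does not involve $\delta'$, and the same construction produces a $\T$-type pattern. But now $\Phi_2+\Phi_4>\pi$, so the link $v_+v_2v_-v_4$ of $v_3$ violates \cond{C2}.
\end{proof}

\end{document}
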